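\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\bO}{\bar\Omega}

\title{A short proof of persistence in two species chemotaxis models on bounded heterogeneous environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We give a short proof of the persistence theorem of Issa and Shen for two competing chemotactic species in a bounded, time and space dependent environment. The square and the square root of each density are, up to exponential factors, a subsolution and a supersolution of the heat equation. This gives $(\max u)^4\le C\min u$ and turns the balance of mass into a logistic differential inequality, from which persistence follows. The proof uses no compactness argument, and it allows one of the original hypotheses to be weakened. The existence of coexistence states is recovered as a consequence.

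\section{Introduction and the statements of the main results}

Many organisms move along the gradient of a chemical that they produce themselves. Since the work of Keller and Segel \cite{KS}, this behavior has been modeled by cross-diffusion systems. When two such species compete in a habitat that varies in time and space, one is led to
\begin{equation}\label{sys}
\begin{cases}
u_t=d_1\Delta u-\chi_1\nabla\cdot(u\nabla w)+u\big(a_0(t,x)-a_1(t,x)u-a_2(t,x)v\big), & x\in\Omega,\\
v_t=d_2\Delta v-\chi_2\nabla\cdot(v\nabla w)+v\big(b_0(t,x)-b_1(t,x)u-b_2(t,x)v\big), & x\in\Omega,\\
0=d_3\Delta w+ku+lv-\lambda w, & x\in\Omega,\\
\p_\nu u=\p_\nu v=\p_\nu w=0, & x\in\p\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\RR^n$ is a smooth bounded domain with outer normal $\nu$. The constants satisfy $d_1,d_2,d_3,\lambda>0$ and $\chi_1,\chi_2,k,l\ge0$, and $a_i,b_i$ are smooth, positive and bounded on $\RR\times\bO$.\footnote{Nothing is lost by excluding $\lambda=0$. In that case the third equation has no solution for positive $u,v$ unless $k=l=0$, and then $\nabla w=0$ whatever the value of $\lambda$.}

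If $\chi_1=\chi_2=0$, the first two equations form an order preserving competition system, for which persistence is well understood (see \cite{HS}). Chemotaxis destroys the order structure. For one species, Tao and Winkler \cite{TW} proved that the total mass persists. For \eqref{sys}, Issa and Shen \cite{IS1} proved that both densities eventually stay above a positive constant which does not depend on the solution. Later pointwise results concern a fully parabolic one species model \cite{IS2}, the sum $u+v$ in a model with singular sensitivity \cite{KuS}, and one species with signal-dependent sensitivity \cite{CRS}. The purpose of this paper is to give a short and self-contained proof of the persistence theorem \cite[Theorem 1.2]{IS1}.

Let $C^+(\bO)$ be the set of nonnegative continuous functions on $\bO$. Given $t_0\in\RR$ and $u_0,v_0\in C^+(\bO)$, we write $(u,v,w)$ for the classical solution of \eqref{sys} with
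\begin{equation}\label{ic}
u(\cdot,t_0)=u_0,\qquad v(\cdot,t_0)=v_0.
\end{equation}
The subscripts $\inf$ and $\sup$ denote the infimum and supremum over $\RR\times\bO$. Put
\[
p_1=a_{1,\inf}-\frac{k\chi_1}{d_3},\qquad p_2=b_{2,\inf}-\frac{l\chi_2}{d_3},\qquad
q_1=\frac{l\chi_1}{d_3},\qquad q_2=\frac{k\chi_2}{d_3}.
\]
We keep the labels of \cite{IS1} for the hypotheses.

\medskip
\noindent{\bf (H1)} $p_1>0$, $p_2>0$, $a_{2,\inf}\ge q_1$ and $b_{1,\inf}\ge q_2$.

\smallskip
\noindent{\bf (H2)} $p_1>0$, $p_2>0$ and $p_1p_2>q_1q_2$.
\medskip

\noindent Under (H1) and (H2), respectively, define
\[
(\bar A_1,\bar A_2)=\Big(\frac{a_{0,\sup}}{p_1},\frac{b_{0,\sup}}{p_2}\Big),\qquad
(\bar B_1,\bar B_2)=\Big(\frac{p_2a_{0,\sup}+q_1b_{0,\sup}}{p_1p_2-q_1q_2},\frac{p_1b_{0,\sup}+q_2a_{0,\sup}}{p_1p_2-q_1q_2}\Big).
\]
To treat the two cases together, we set
\[
(M_1,M_2)=(\bar A_1,\bar A_2)\ \text{ when using (H1)},\qquad
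(M_1,M_2)=(\bar B_1,\bar B_2)\ \text{ when using (H2)}.
\]
The first theorem supplies the upper bounds, which are those of \cite[Theorem 1.1(1),(2)]{IS1} with an explicit rate.

\begin{theorem}[Global existence]\label{thm-global}
Assume (H1) or (H2). Let $t_0\in\RR$ and $u_0,v_0\in C^+(\bO)$, and choose $R\ge0$ with $u_0\le(1+R)M_1$ and $v_0\le(1+R)M_2$. Then the solution of \eqref{sys}, \eqref{ic} is global. With $\mu=\min\{a_{0,\sup},b_{0,\sup}\}$, it satisfies
\[
u(x,t)\le M_1\big(1+Re^{-\mu(t-t_0)}\big),\qquad v(x,t)\le M_2\big(1+Re^{-\mu(t-t_0)}\big)
\]
for all $x\in\bO$ and $t\ge t_0$.
\end{theorem}

For persistence, we consider the following hypotheses. The first two are those of \cite{IS1}, and the third is implied by the second.

\medskip
\noindent{\bf (H4)} (H1) holds, $a_{0,\inf}>a_{2,\sup}\bar A_2$ and $b_{0,\inf}>b_{1,\sup}\bar A_1$.

\smallskip
\noindent{\bf (H5)} (H2) holds, $a_{0,\inf}>\max\{a_{2,\sup},q_1\}\bar B_2$ and $b_{0,\inf}>\max\{b_{1,\sup},q_2\}\bar B_1$.

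\smallskip
\noindent{\bf (H5$'$)} (H2) holds, $a_{0,\inf}>a_{2,\sup}\bar B_2$ and $b_{0,\inf}>b_{1,\sup}\bar B_1$.
\medskip

\noindent Each of them gives
\begin{equation}\label{gap}
a_{0,\inf}>a_{2,\sup}M_2,\qquad b_{0,\inf}>b_{1,\sup}M_1.
\end{equation}
The main theorem is as follows.

\begin{theorem}[Persistence]\label{thm-pers}
Assume (H4), (H5) or (H5$'$). There are $\eta_1,\eta_2>0$ with the following property. For every $\epsilon>0$ and all $u_0,v_0\in C^+(\bO)$ with $u_0\not\equiv0$ and $v_0\not\equiv0$, there is $t_{\epsilon,u_0,v_0}>0$ such that the solution of \eqref{sys}, \eqref{ic} satisfies
\[
\eta_1\le u(x,t)\le M_1+\epsilon,\qquad \eta_2\le v(x,t)\le M_2+\epsilon
\]
for all $t_0\in\RR$, $t\ge t_0+t_{\epsilon,u_0,v_0}$ and $x\in\bO$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(1)] The cases (H4) and (H5) are parts (1) and (2) of \cite[Theorem 1.2]{IS1}. The case (H5$'$) is more general than (H5). For example, let $k=l=d_3=\chi_1=\chi_2=1$, $a_0=b_0=1$, $a_1=b_2=5/2$ and $a_2=b_1=1/4$. Then $\bar B_1=\bar B_2=2$, and (H5$'$) holds while (H4) and (H5) fail.

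\item[(2)] The proof in \cite{IS1} follows the minimum of each density through five lemmas. It uses several limits of time translates and an $L^p$ stability estimate for the whole system. The one species proof in \cite{IS2} also works with pointwise comparison, together with $W^{2,\infty}$ estimates for the chemical. We follow the mass instead, as in \cite{TW}, because the chemotaxis term has integral zero. A single inequality, Lemma \ref{lem-harnack}, both closes the differential inequality for the mass and converts the result into a pointwise bound.

\item[(3)] Lemma \ref{lem-harnack} is a same-time Harnack inequality with a loss of power. Inequalities of this type are known on the whole space. See Bouin, Henderson and Ryzhik \cite[Proposition 1.2]{BHR}, and, for equations with drift, Hamel and Henderson \cite[Lemma 2.2]{HH} and Vo \cite[Lemma 3.2]{Vo}. The last two papers use them to prove persistence under nonlocal or chemotactic advection, and are the closest in method to the present one. Harnack inequalities with powers also appear in the work of Wang \cite{Wa}. For Neumann problems there is a deeper inequality with no loss of power, due to H\'uska \cite{Hu}.

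We use none of these results. In particular, unlike \cite{HH}, we need no estimate for the fundamental solution of an operator with drift. We remove the drift by passing to powers of the solution, a classical device familiar from Moser's work \cite{Mo}, and then use only the positivity of the Neumann heat kernel.
\end{itemize}
\end{remark}

A {\it coexistence state} is a solution of \eqref{sys}, defined for all $t\in\RR$, with $\inf u>0$ and $\inf v>0$. In \cite{IS1}, the five lemmas are also used to construct such states. The last theorem, which contains \cite[Theorem 1.3]{IS1}, shows that they are not needed there either.

\begin{theorem}[Coexistence]\label{thm-coex}
Assume (H4), (H5) or (H5$'$). Then \eqref{sys} has a bounded coexistence state. It can be chosen
\begin{itemize}
\item[(i)] $T$-periodic in $t$, if the coefficients are $T$-periodic in $t$;
\item[(ii)] independent of $t$, if the coefficients are independent of $t$;
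\item[(iii)] independent of $x$, with $w=(ku+lv)/\lambda$, if the coefficients are independent of $x$. This state is periodic or almost periodic whenever the coefficients are.
\end{itemize}
\end{theorem}

The remaining results of \cite{IS1}, on extinction and on boundedness under its hypothesis (H3), play no part in persistence and are not considered here.

Section 2 recalls the standard linear and local theory and proves Theorem \ref{thm-global}. Section 3 proves Theorem \ref{thm-pers}. Section 4, which is not needed for the main theorem, proves Theorem \ref{thm-coex}.

\section{Global existence of bounded classical solutions}

The statements above presuppose the usual local theory, which comes from the contraction mapping principle (see \cite[Lemma 2.1]{STW}; smooth bounded coefficients do not affect the argument). Namely, \eqref{sys}, \eqref{ic} has a unique maximal nonnegative classical solution, which depends continuously on $(u_0,v_0)$. The functions $u,v$ are continuous up to $t=t_0$ and are $C^{2,1}$ up to $\p\Omega$ for $t>t_0$. The solution is global unless $\|u\|_\infty+\|v\|_\infty$ becomes unbounded in finite time.

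Besides the maximum principle, Sections 2 and 3 use two classical linear facts.

\begin{itemize}
\item[(a)] By the $W^{2,p}$ estimate for the Neumann problem \cite{ADN} with $p>n$, there is a constant $C_0$ such that
\begin{equation}\label{ell}
\|w(\cdot,t)\|_{C^1(\bO)}\le C_0\big(\|u(\cdot,t)\|_\infty+\|v(\cdot,t)\|_\infty\big).
\end{equation}
\item[(b)] For $d,\tau>0$, the solution of $\phi_t=d\Delta\phi$, $\p_\nu\phi=0$ with continuous initial value is given by $\phi(x,\tau)=\int_\Omega G(x,y)\phi(y,0)\,dy$, where $G$ is continuous on $\bO\times\bO$ (see \cite{It}). By the strong maximum principle and Hopf's lemma, $G>0$ on this compact set. Hence $\Lambda^{-1}\le G\le\Lambda$ for some $\Lambda=\Lambda(\Omega,d,\tau)$.
\end{itemize}

Eliminating $\Delta w$ from the first equation of \eqref{sys} gives
\begin{equation}\label{nondiv}
\begin{gathered}
u_t=d_1\Delta u-\chi_1\nabla w\cdot\nabla u+Fu,\\
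F=a_0-\Big(a_1-\frac{k\chi_1}{d_3}\Big)u-(a_2-q_1)v-\frac{\lambda\chi_1}{d_3}w.
\end{gathered}
\end{equation}
The system and the hypotheses keep their form when the two species are exchanged, so every statement about $u$ has a counterpart for $v$.

\begin{proof}[Proof of Theorem \ref{thm-global}]
Under (H1) we have $F\le a_{0,\sup}-p_1u$ and $p_1M_1=a_{0,\sup}$. Under (H2) we have $F\le a_{0,\sup}-p_1u+q_1v$ and $p_1M_1-q_1M_2=a_{0,\sup}$. So in both cases
\begin{equation}\label{touch}
F\le a_{0,\sup}(1-\rho)\quad\text{at any point where } u=\rho M_1 \text{ and } v\le\rho M_2.
\end{equation}

Let $R'>R$ and $\rho(t)=1+R'e^{-\mu(t-t_0)}$. The inequalities $u<\rho M_1$ and $v<\rho M_2$ hold at $t=t_0$. Suppose there is a first time at which one of them fails, say $u=\rho M_1$ at $(x_*,t_*)$. Then $x_*$ is a maximum point of $u(\cdot,t_*)$, so $\nabla u=0$ and $\Delta u\le0$ there. This is also true if $x_*\in\p\Omega$: the boundary condition gives $\nabla u=0$, so the Hessian is nonpositive on a half-space of directions, and hence on all directions. By \eqref{nondiv} and \eqref{touch}, at $(x_*,t_*)$,
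\[
\mu M_1(1-\rho)=M_1\rho'\le u_t\le\rho\,a_{0,\sup}M_1(1-\rho).
\]
This is impossible, since $\rho>1$ and $a_{0,\sup}\ge\mu$. Thus both inequalities hold as long as the solution exists, and the solution is global. Letting $R'\downarrow R$ completes the proof.
\end{proof}

\section{Persistence}

We prove one lemma and then Theorem \ref{thm-pers}.

\begin{lemma}\label{lem-harnack}
Let $d,K,\tau>0$. There is $C=C(\Omega,d,K,\tau)$ such that every nonnegative function $z\in C(\bO\times[0,\tau])\cap C^{2,1}(\bO\times(0,\tau])$ with
\[
|z_t-d\Delta z|\le K(|\nabla z|+z)\ \text{ in }\Omega\times(0,\tau],\qquad \p_\nu z=0\ \text{ on }\p\Omega\times(0,\tau]
\]
satisfies
\[
\|z(\cdot,\tau)\|_\infty^4\le C\,\|z(\cdot,0)\|_\infty^3\,\min_{\bO}z(\cdot,\tau).
\]
\end{lemma}

\begin{proof}
We may assume $z>0$; otherwise apply the result to $z+\varepsilon$ and let $\varepsilon\downarrow0$. Put $g=|\nabla z|/z$ and $L=K+K^2/(2d)$. For any exponent $r$,
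\[
(\p_t-d\Delta)z^r=rz^r\Big(\frac{z_t-d\Delta z}{z}+(1-r)dg^2\Big),
\qquad\text{while}\qquad
\frac{|z_t-d\Delta z|}{z}\le Kg+K\le\frac d2g^2+L.
\]
Taking $r=2$ and $r=1/2$, we get
\[
(\p_t-d\Delta)z^2\le2Lz^2,\qquad (\p_t-d\Delta)\sqrt z\ge-\frac L2\sqrt z.
\]
Both $z^2$ and $\sqrt z$ satisfy the Neumann condition. By comparison with the heat equation and (b), for all $x,x'\in\bO$,
\[
z(x,\tau)^2\le\Lambda e^{2L\tau}\int_\Omega z(y,0)^2\,dy,\qquad
\int_\Omega\sqrt{z(y,0)}\,dy\le\Lambda e^{L\tau/2}\sqrt{z(x',\tau)}.
\]
Since $z(y,0)^2\le\|z(\cdot,0)\|_\infty^{3/2}\sqrt{z(y,0)}$, we can chain these two inequalities. Squaring gives the claim with $C=\Lambda^4e^{5L\tau}$.
\end{proof}

Suppose that a solution of \eqref{sys} satisfies $u,v\le M$ on a time interval $[t-\tau,t]$. By \eqref{ell}, $|\chi_1\nabla w|$ and $|F|$ are bounded there by a constant $K=K(M)$. So Lemma \ref{lem-harnack} applies to \eqref{nondiv} and gives
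\begin{equation}\label{harnack}
\|u(\cdot,t)\|_\infty^4\le H\min_{\bO}u(\cdot,t),
\end{equation}
where $H=H(M,\tau)$ depends neither on $t$ nor on the solution.

Let $m(t)=|\Omega|^{-1}\int_\Omega u(x,t)\,dx$. Integrating the first equation of \eqref{sys} removes both the diffusion and the chemotaxis, and leaves
\begin{equation}\label{mass}
m'(t)\ge m(t)\big(a_{0,\inf}-a_{2,\sup}\|v(\cdot,t)\|_\infty-a_{1,\sup}\|u(\cdot,t)\|_\infty\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-pers}]
Theorem \ref{thm-global} gives the upper bounds after a time independent of $t_0$. By symmetry, it remains to bound $u$ from below.

By \eqref{gap}, we can fix $\sigma,\gamma>0$, depending only on the coefficients, with
\[
a_{0,\inf}-a_{2,\sup}(M_2+\sigma)=2\gamma.
\]
By Theorem \ref{thm-global}, there is $T_1=T_1(u_0,v_0)\ge0$ such that $u\le M_1+\sigma$ and $v\le M_2+\sigma$ for $t\ge t_0+T_1$. Let $t_1=t_0+T_1+1$ and $H=H(\max\{M_1,M_2\}+\sigma,1)$. For $t\ge t_1$, \eqref{harnack} gives
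\begin{equation}\label{chain}
m(t)^4\le\|u(\cdot,t)\|_\infty^4\le H\min_{\bO}u(\cdot,t)\le Hm(t).
\end{equation}
Thus \eqref{mass} becomes
\[
m'\ge m\big(2\gamma-a_{1,\sup}(Hm)^{1/4}\big)\qquad\text{for }t\ge t_1.
\]
Put $\delta=H^{-1}(\gamma/a_{1,\sup})^4$. Then $m'\ge\gamma m$ whenever $m\le\delta$, so
\[
m(t)\ge\min\big\{\delta,\ m(t_1)e^{\gamma(t-t_1)}\big\}\qquad\text{for }t\ge t_1.
\]
On $[t_0,t_1]$, \eqref{mass} and Theorem \ref{thm-global} give $m'\ge-Nm$ with $N=(1+R)(a_{1,\sup}M_1+a_{2,\sup}M_2)$. Hence
\[
m(t_1)\ge e^{-N(T_1+1)}|\Omega|^{-1}\int_\Omega u_0>0,
\]
and this lower bound does not depend on $t_0$. Therefore $m(t)\ge\delta$ for all $t\ge t_0+T_2$, where $T_2\ge T_1+1$ depends on $(u_0,v_0)$ but not on $t_0$. For such $t$, \eqref{chain} yields
\[
\min_{\bO}u(\cdot,t)\ge\eta_1:=\delta^4/H.
\]
The constant $\eta_1$ is independent of $\epsilon$, $t_0$, $u_0$ and $v_0$.
\end{proof}

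\section{Coexistence}

We prove Theorem \ref{thm-coex} by the pullback and fixed point scheme of \cite{IS1}, with a different invariant set. Let
\[
Q=\{(u_0,v_0)\in C^+(\bO)\times C^+(\bO):\ u_0\le M_1,\ v_0\le M_2\}.
\]
Theorem \ref{thm-global} with $R=0$ shows that $Q$ is forward invariant. By \eqref{ell}, \eqref{nondiv} and the parabolic $L^p$ and Schauder estimates \cite{LSU}, the pairs $(u,v)$ that solve \eqref{sys} and lie in $Q$ for $t\ge s$ form a precompact family in $C^{2,1}(\bO\times J)$, for each compact interval $J\subset(s,\infty)$.

\begin{proof}[Proof of Theorem \ref{thm-coex}]
Consider the solutions with initial value $(M_1,M_2)$ at $t_0=-j$, $j=1,2,\dots$. A subsequence converges to a solution defined for all $t\in\RR$. Since the waiting time in Theorem \ref{thm-pers} does not depend on $t_0$, the limit satisfies
\begin{equation}\label{box}
\eta_1\le u\le M_1,\qquad \eta_2\le v\le M_2\qquad\text{on }\bO\times\RR.
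\end{equation}
It is therefore a coexistence state.

(i) Let $M=\max\{M_1,M_2\}$. Take $K=K(M)$ and $H=H(M,T)\ge M^3$ as in \eqref{harnack}, large enough to serve for both species. Put $N_0=\max\{a_{1,\sup}M_1,b_{2,\sup}M_2\}$. For $0<\theta\le\min\{M_1,M_2\}$, let $E$ be the set of $(u_0,v_0)\in Q$ such that both $z=u_0$ and $z=v_0$ satisfy
\begin{equation}\label{E}
\|z\|_\infty^4\le\frac{H}{|\Omega|}\int_\Omega z,\qquad \frac1{|\Omega|}\int_\Omega z\ge\theta e^{-N_0T}.
\end{equation}
This set is closed, bounded and convex, and it contains $(M_1,M_2)$.

We claim that, for small $\theta$, the solution map from time $0$ to time $T$ sends $E$ into itself. By \eqref{harnack}, $u(\cdot,T)$ satisfies the first inequality in \eqref{E}. For the second there are two cases.
\begin{itemize}
\item If $m(0)\ge\theta$, then \eqref{mass} and \eqref{gap} give $m'\ge-N_0m$. Hence $m(T)\ge\theta e^{-N_0T}$.
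\item If $m(0)<\theta$, the maximum principle for \eqref{nondiv} gives $u\le e^{KT}\|u_0\|_\infty\le e^{KT}(H\theta)^{1/4}$ on $[0,T]$. For small $\theta$, \eqref{mass} and \eqref{gap} then give $m'\ge0$. Hence $m(T)\ge m(0)\ge\theta e^{-N_0T}$.
\end{itemize}
The same argument applies to $v$, which proves the claim. The map is continuous and compact, so it has a fixed point in $E$ by Schauder's theorem. The corresponding solution is $T$-periodic, and it satisfies \eqref{box} by Theorem \ref{thm-pers} and periodicity.

(ii) By (i), for each $j$ there is a $1/j$-periodic solution satisfying \eqref{box}. A subsequence converges to a solution satisfying \eqref{box}. The time derivatives are uniformly bounded and the periods tend to zero, so the limit is independent of $t$.

(iii) By uniqueness, the solutions with initial value $(M_1,M_2)$ are independent of $x$. So is their limit $(u,v,w)$, and $\lambda w=ku+lv$. To compare this limit with its translates, we use the classical logarithmic Lyapunov function (see, e.g., \cite{Go}). Let $\kappa=a_{0,\sup}/b_{0,\sup}$. Since $M_1\ge a_{0,\sup}/a_{1,\inf}$ and $M_2\ge b_{0,\sup}/b_{2,\inf}$, \eqref{gap} implies $a_{1,\inf}>\kappa b_{1,\sup}$ and $\kappa b_{2,\inf}>a_{2,\sup}$. For $s\in\RR$, put $\tilde u=u(\cdot+s)$, $\tilde v=v(\cdot+s)$ and
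\[
V=|\ln\tilde u-\ln u|+\kappa|\ln\tilde v-\ln v|,\qquad
\omega(s)=\sum_{i=0}^2\big(\|a_i(\cdot+s)-a_i\|_\infty+\|b_i(\cdot+s)-b_i\|_\infty\big).
\]
The function $V$ is Lipschitz. The equations and \eqref{box} give, almost everywhere,
\[
V'\le-(a_{1,\inf}-\kappa b_{1,\sup})|\tilde u-u|-(\kappa b_{2,\inf}-a_{2,\sup})|\tilde v-v|+C\omega(s)\le-cV+C\omega(s),
\]
with $c,C>0$ independent of $s$. As $V$ is bounded on $\RR$, it follows that $V\le C\omega(s)/c$ on $\RR$. Thus every common period of the coefficients is a period of $(u,v,w)$. If the coefficients are almost periodic, then $\{s:\omega(s)<\varepsilon\}$ is relatively dense for every $\varepsilon>0$, and so $(u,v,w)$ is almost periodic.
\end{proof}

\end{document}
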